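\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\SF}{\mathrm{sf}}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\spec}{\mathrm{spec}}
\newcommand{\Adach}{\widehat{\mathrm{A}}}
\newcommand{\TAdach}{\mathrm{T}\widehat{\mathrm{A}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\PS}{\overline{\Psi}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
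\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\allowdisplaybreaks
\title[An index theorem for Lorentzian manifolds with Lipschitz metric]{An index theorem for Lorentzian manifolds with Lipschitz metric and the critical integrability of the Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the index theorem of B\"ar and Strohmaier from smooth to Lipschitz metrics.
On a compact globally hyperbolic spin manifold of even dimension $n+1$, the Dirac operator with Atiyah-Patodi-Singer boundary conditions is shown to be Fredholm if the metric is $C^1$, or if it is Lipschitz with Ricci curvature in $L^{(2n+1)/3}$.
We compute its index.
The exponent is optimal: for $n\ge3$ and each $p<(2n+1)/3$ there is a Lipschitz metric with full curvature tensor in $L^p$ for which the operator is not Fredholm.
\end{abstract}
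\maketitle

\section*{Introduction}

Elliptic index theory asks little of the coefficients of an operator.
The estimates behind the Fredholm property are local and can be obtained by freezing coefficients.
The Lorentzian counterpart of the Atiyah-Patodi-Singer theorem \cite{APS}, found by B\"ar and Strohmaier \cite{BS}, has a different origin.
It holds because the Dirac evolution mixes positive and negative frequencies only by a compact operator.
In \cite{BS} this is proved for smooth metrics, using Fourier integral operators associated with the lightlike geodesic flow.

For $C^1$-metrics there need not be a geodesic flow, and spacetimes containing impulsive gravitational waves or thin shells of matter are merely Lipschitz.
Yet for every Lipschitz metric the Dirac operator has bounded coefficients, its Cauchy problem is well posed, and the boundary conditions make sense.
We show that the index theorem is false in this generality, and that it is restored by a condition on the Ricci curvature whose critical exponent we determine.

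We consider $M=[t_1,t_2]\times\Sigma$ with $\Sigma$ closed, and Lorentzian metrics for which all slices $\Sigma_t=\{t\}\times\Sigma$ are spacelike.
For smooth metrics this is the class of spacetimes treated in \cite{BS}.
Let $A_t$ be the Dirac operator of $\Sigma_t$, and put $A_-=A_{t_1}$ and $A_+=A_{t_2}$.
From Theorems~\ref{thm:Fredholm}, \ref{thm:sf}, \ref{thm:formula} and \ref{thm:example} we obtain the

\begin{maintheorem}
Let $M=[t_1,t_2]\times\Sigma$ be a compact spin manifold of even dimension $n+1$, and let $g$ be a Lipschitz Lorentzian metric with spacelike slices.
Assume that $g$ is $C^1$, or that its distributional Ricci tensor satisfies
$$
\Ric\in L^{p_n}(M),\qquad p_n=\frac{2n+1}{3}\,.
$$
Then the Dirac operator $D_\APS$ with Atiyah-Patodi-Singer boundary conditions is Fredholm and
$$
\ind[D_\APS]=\SF(A_{t\in[t_1,t_2]})-h(A_+)\,.
$$
If $g$ is smooth near $\partial M$, then
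\begin{equation}\label{eq:main}
\ind[D_\APS]=\int_M\Adach(\nabla)+\int_{\partial M}\TAdach(g)-\frac{h(A_-)+h(A_+)+\eta(A_-)-\eta(A_+)}{2}\,.
\end{equation}
On the other hand, for every odd $n\ge3$ and every $p\in[1,p_n)$ there is a Lipschitz metric of class $W^{2,p}$ on the product of an interval and $T^n$, flat near the boundary, for which $D_\APS$ is not Fredholm.
\end{maintheorem}

Here $\SF$ is the spectral flow, $h$ the dimension of the kernel, $\eta$ the $\eta$-invariant, and $\TAdach(g)$ the transgression form of \cite{BS}.
In \eqref{eq:main} one may take for $\nabla$ any smooth connection on $TM$ which is the Levi-Civita connection near $\partial M$.
One may take the Levi-Civita connection itself if its curvature is in $L^{(n+1)/2}$, so that its $\Adach$-form is integrable.
Theorem~\ref{thm:formula} also gives a version of \eqref{eq:main} for metrics which are rough up to the boundary.

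In four dimensions the critical exponent is $7/3$.
For $n\ge3$ it is strictly larger than the scale invariant exponent $(n+1)/2$.
Thus there are metrics for which every term on the right of \eqref{eq:main} has its classical meaning while $D_\APS$ is not Fredholm.
No assumption is made on the Weyl curvature and no gauge condition is imposed, so the theorem holds for all Lipschitz solutions of the vacuum Einstein equations on $M$.
The proof works under a single hypothesis, Definition~\ref{def:tame}, which contains both alternatives and also admits timelike thin shells.

The Ricci tensor enters for the following reason.
The rate at which frequencies are mixed is a trilinear expression in the metric and two spinors.
An algebraic identity shows that this expression sees the metric only through its linearized Ricci tensor, except when the two spinors travel in almost the same direction, and that the exceptional part is small.
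The value of $p_n$ then comes from Tataru's Strichartz estimates \cite{Ta2,Ta3}.
In the counterexample a wave packet is trapped near a light ray, as in the examples of Smith and Sogge \cite{SS} and of Smith and Tataru \cite{ST}, and a resonant oscillation of the metric reverses the sign of its frequency.

The theorem of \cite{BS} has been extended to other boundary conditions \cite{BH}, to noncompact Cauchy hypersurfaces \cite{Br,Da}, to infinite time intervals \cite{SW}, to general Dirac-type operators \cite{BS2} and to group actions \cite{IR}.
These papers deal with smooth metrics.
Van den Dungen and Ronge \cite{DR} identify index and spectral flow for abstract strongly $C^1$-families of operators.
They assume the Fredholm property, and they show by an abstract example that it is not automatic.
Propagators of the Klein-Gordon equation for non-smooth metrics are studied in \cite{SaS}.
Cancellations between three waves, related in spirit to the one used here, appear in work on high-frequency limits of the Einstein equations \cite{HL,GT}.

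Section~\ref{sec:setup} fixes the notation and Section~\ref{sec:Cauchy} treats the evolution operator for arbitrary Lipschitz metrics.
Section~\ref{sec:flat} contains the trilinear estimate on Minkowski space.
We deduce the Fredholm property in Section~\ref{sec:APS} and compute the index in Section~\ref{sec:index}.
The counterexample is constructed in Section~\ref{sec:example}, and Section~\ref{sec:remarks} contains some remarks.
The Strichartz estimate is put into the required form in Appendix~\ref{app}.

\section{Setup and notation}\label{sec:setup}

Throughout, $n=\dim\Sigma$ is odd and $g$ is a Lipschitz Lorentzian metric on $M$ with spacelike slices, time oriented by $t$.
There is a smooth timelike vector field on which $dt$ takes the value $1$.
Using its flow to trivialize $M$, we may assume that $\partial_t$ is timelike.
The future unit normal of the slices is then $N^{-1}(\partial_t-Z)$, where $Z$ is tangent to the slices and $|Z|<N$.
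The induced metrics are denoted by $g_t$.
Norms without subscript are $L^2$-norms or operator norms, and inner products are linear in the first argument.

\subsection{The curvature hypothesis}

The Christoffel symbols of $g$ are bounded.
Hence
\begin{equation}\label{eq:Ric}
\Ric_{\mu\nu}=\partial_\alpha\Gamma^\alpha_{\mu\nu}-\partial_\nu\Gamma^\alpha_{\alpha\mu}+\Gamma^\alpha_{\alpha\beta}\Gamma^\beta_{\mu\nu}-\Gamma^\alpha_{\nu\beta}\Gamma^\beta_{\alpha\mu}
\end{equation}
is a well-defined distribution.

\begin{definition}\label{def:tame}
We call $g$ \emph{tame} if near each interior point of $M$ one can write
$$
\Ric_{\mu\nu}=G_{\mu\nu}+\partial_\alpha F^\alpha_{\mu\nu}+Y_{\mu\nu}\,,
$$
where $G\in L^{p_n}$, $F$ is continuous, and the wavefront set of $Y$ consists of spacelike covectors.
\end{definition}

This does not depend on the choice of smooth coordinates.
By \eqref{eq:Ric}, $C^1$-metrics are tame.
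So are Lipschitz metrics which are smooth up to both sides of a smooth timelike hypersurface, because their curvature is conormal to it.

\subsection{Spinors and the Dirac operator}

We use the conventions of \cite[Sec.~1]{BS}.
Thus $D$ maps sections of $S^+M$ to sections of $S^-M$, $\beta$ is Clifford multiplication by the past unit normal, $(\cdot,\cdot)$ is the invariant indefinite inner product, and $\la\cdot,\cdot\ra=(\beta\cdot,\cdot)$.
For a product metric $D=\beta(\partial_t-\rmi A)$.
Pointwise identities involving at most one derivative of the metric remain true almost everywhere.

Fix a smooth Riemannian metric on $\Sigma$, with spinor bundle $S\Sigma$ and volume element $\mathrm{dA}$, and put $\HH=L^2(\Sigma;S\Sigma)$.
We identify $S^+M|_{\Sigma_t}$ with $S\Sigma$ using the positive symmetric isometry between this metric and $g_t$, as in \cite{BG}.
We also multiply spinors by $\varrho=(\mathrm{dA}_{g_t}/\mathrm{dA})^{1/2}$.
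Then $A_t$ becomes a symmetric operator in $\HH$, and $N\beta D$ becomes
\begin{equation}\label{eq:L}
L=\partial_t-\rmi H(t),\qquad H(t)=\sum_l a_l(t)B_l+V(t)\,.
\end{equation}
Here the $B_l$ are finitely many operators $-\rmi\nabla_{X_l}$ with smooth vector fields $X_l$ on $\Sigma$, the $a_l$ are Hermitian endomorphisms which are Lipschitz on $M$, and $V$ is bounded.
We have $\la L\varrho u,\varrho v\ra_{L^2(M)}=\int_M(Du,v)\,\mathrm{dV}$, and $H(t)$ is symmetric by Green's formula.
Let $p_\pm(\xi)$ be the projections onto the eigenspaces of the principal symbol of $A_t$ for the eigenvalues $\pm|\xi|_{g_t}$.
The principal symbol of $H$ is
\begin{equation}\label{eq:symb}
\lambda_+p_++\lambda_-p_-,\qquad \lambda_\pm=\xi(Z)\pm N|\xi|_{g_t},\qquad \lambda_-<0<\lambda_+\,.
\end{equation}

We also need the usual expression for $D$ in coordinates $x^0,\dots,x^n$ and an oriented, time-oriented Lipschitz orthonormal frame $e_a=e_a^\mu\partial_\mu$.
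Represent spinors by their components multiplied by $|\det g|^{1/4}$.
Then $\int(Du,v)\,\mathrm{dV}$ becomes $\int\la\tilde Lu,v\ra\,dx$ with
\begin{equation}\label{eq:local}
\tilde L=\tfrac12\sigma^a(e_a^\mu\partial_\mu+\partial_\mu\circ e_a^\mu)+W\,.
\end{equation}
Here $\sigma^0=1$, and $\sigma^1,\dots,\sigma^n$ are constant anticommuting Hermitian involutions.
The term $W$ comes from the totally antisymmetric part of the spin connection.
It is a fixed linear function of the frame components of the $3$-form
$$
\Theta=m_{ab}\,e^a\wedge de^b,\qquad m=\mathrm{diag}(-1,1,\dots,1)\,.
$$
Where $e_0$ is normal to $\Sigma_t$, the principal symbol of $A_t$ is $-\sum_{a\ge1}\xi(e_a)\sigma^a$.

\subsection{Pseudodifferential operators}

For a closed manifold $X$ let $\PS(X)$ be the norm closure of the classical pseudodifferential operators of order $0$ on a given bundle.
It contains the multiplications by continuous endomorphism fields.
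The principal symbol maps $\PS(X)$ onto the continuous endomorphism fields over $S^*X$, and its kernel is the ideal of compact operators.

We use two theorems of Calder\'on and of Coifman and Meyer \cite{Ca,CM,CM2}; for the first see also \cite[Sec.~3.6]{Tay}.
\begin{itemize}
\item[(C1)] Let $B$ be a pseudodifferential operator of order $1$ with scalar principal symbol, on a closed manifold or on Euclidean space, and let $a$ be bounded and Lipschitz. Then $[B,a]$ is bounded on $L^2$, uniformly for bounded sets of symbols in $S^1_{1,0}$.
\item[(C2)] A bilinear Fourier multiplier on $\R$ whose symbol is smooth on $\R^2\setminus0$ and homogeneous of degree $0$ is bounded from $L^2\times L^2$ to $L^1$.
\end{itemize}
Since $[B,a]\partial=[B\partial,a]-B(\partial a)$, (C1) also shows that an operator of order $0$ with scalar principal symbol has bounded commutator with operators such as \eqref{eq:L} and \eqref{eq:local}.

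\subsection{The operators on the slices}

Put $f(\lambda)=\lambda(1+\lambda^2)^{-1/2}$.
The next lemma is a qualitative form of the Riesz continuity studied in \cite{BMR}.

\begin{lem}\label{lem:Riesz}
The Dirac operator $A$ of a Lipschitz Riemannian metric on $\Sigma$ is selfadjoint on $H^1$, and $f(A)$ lies in $\PS(\Sigma)$ with symbol $p_+-p_-$.
If a sequence of such metrics converges uniformly to the given one, with bounded Lipschitz constants, then their Dirac operators satisfy $\|f(A_j)-f(A)\|\to0$.
\end{lem}

\begin{proof}
Freezing coefficients gives $\|u\|_{H^1}\le C(\|A_ju\|+\|u\|)$ uniformly in $j$, and likewise for $A$.
Friedrichs' mollifier lemma then gives selfadjointness.
By interpolation, the norms $\|\la A_j\ra^{1/2}u\|$ are uniformly equivalent to the $H^{1/2}$-norm, where $\la\lambda\ra=(1+\lambda^2)^{1/2}$.
We have
$$
f(\lambda)=\frac1\pi\sum_\pm\int_0^\infty\frac{dr}{\lambda\pm\rmi\la r\ra}\,,\qquad
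\frac1\pi\sum_\pm\int_0^\infty\frac{\la\lambda\ra\,dr}{|\lambda\pm\rmi\la r\ra|^2}=1\,.
$$
The resolvent identity and the Cauchy-Schwarz inequality therefore yield
$$
\|f(A_j)-f(A)\|\le\|\la A_j\ra^{-1/2}(A_j-A)\la A\ra^{-1/2}\|\le C\|A_j-A\|_{H^{1/2}\to H^{-1/2}}\,.
$$
The leading coefficients of $A_j-A$ tend to $0$ as multipliers on $L^2$ and are bounded as multipliers on $H^{-1}$.
So they tend to $0$ as multipliers on $H^{-1/2}$.
The terms of order $0$ are affine in the first derivatives of the metric, with coefficients depending continuously on the metric.
They converge weak-$*$ in $L^\infty$, hence in norm from $H^{1/2}$ to $H^{-1/2}$ by Rellich's theorem.
This proves the convergence.
Approximation by smooth metrics gives the statement about $\PS(\Sigma)$.
\end{proof}

Let $P_I(t)$ be the spectral projection of $A_t$ for $I\subset\R$, and let $\HH_I(t)$ be its range.
The operators
$$
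P^\pm(t)=\tfrac12(1\pm f(A_t))
$$
are norm continuous in $t$ and have symbols $p_\pm$.
They differ by compact operators from the spectral projections for right and left half-lines, respectively.

\section{The Cauchy problem}\label{sec:Cauchy}

Let $\EE(M)=\{u\in L^2(M)\mid Lu\in L^2(M)\}$, with the graph norm.
The following is Friedrichs' classical theorem on symmetric hyperbolic systems.
It shows that for smooth $g$ the space $\EE(M)$ is the finite energy space used in \cite{BS}.

\begin{theorem}\label{thm:Cauchy}
Smooth sections are dense in $\EE(M)$, and $\EE(M)$ embeds continuously into $C^0([t_1,t_2];\HH)$.
For $u,v\in\EE(M)$,
\begin{equation}\label{eq:Green}
\la u(t'),v(t')\ra-\la u(t),v(t)\ra=\int_t^{t'}\big(\la Lu,v\ra+\la u,Lv\ra\big)\,dt''\,.
\end{equation}
The map $u\mapsto(u(t_1),Lu)$ is an isomorphism $\EE(M)\to\HH\oplus L^2(M)$.
\end{theorem}

\begin{proof}
Let $J_\ep$ be a Friedrichs mollifier on $\Sigma$.
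The commutators $[H(t),J_\ep]$ are uniformly bounded and tend strongly to $0$.
Hence, for $u\in\EE(M)$, the sections $J_\ep u$ lie in $H^1(M)$ and converge to $u$ in $\EE(M)$.
This proves density.
For smooth sections \eqref{eq:Green} holds by symmetry of $H$, and it bounds $\sup_t\|u(t)\|$ both by the graph norm and by $C(\|u(t_1)\|+\|Lu\|)$.
The embedding and \eqref{eq:Green} follow, and the last map is injective with closed range.
If $(x,w)$ is orthogonal to the range, then $Lw=0$, and \eqref{eq:Green} gives $w(t_2)=0$ and $w(t_1)=x$.
Thus $w=0$ and $x=0$.
\end{proof}

\subsection{Properties of the evolution operator}

Let $Q(t)x$ be the value at time $t$ of the solution of $Lu=0$, $u(t_1)=x$.
By Theorem~\ref{thm:Cauchy} and its time reversal, $Q(t)$ is a strongly continuous family of unitary operators.
Inserting $v=Q(\cdot)x$ into \eqref{eq:Green} gives
\begin{equation}\label{eq:Holder}
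\|Q(t')^*u(t')-Q(t)^*u(t)\|\le|t'-t|^{1/2}\|Lu\|,\qquad u\in\EE(M)\,.
\end{equation}
As in \cite{DR}, we transport the operators on the slices back to the initial time.

\begin{lem}\label{lem:cont}
The family $Q(t)^*f(A_t)Q(t)$ is norm continuous.
\end{lem}

\begin{proof}
The norm continuous families $B(t)$ for which $Q(t)^*B(t)Q(t)$ is norm continuous form a unital $C^*$-algebra $\mathcal C$.
It contains all norm continuous families of compact operators.

Let $\Lambda$ be a pseudodifferential operator of order $-1$ on $\Sigma$ with positive scalar principal symbol, and put $T(t)=\sum_la_l(t)B_l\Lambda$.
Then $\partial_tT$ is bounded.
By (C1), both $HT$ and $TH$ agree with $\sum_{l,l'}a_la_{l'}B_lB_{l'}\Lambda$ up to uniformly bounded operators.
Thus $\|([L,T]u)(t)\|\le C\|u(t)\|$, first for smooth $u$ and then for $u\in\EE(M)$.
Applying \eqref{eq:Green} to $TQx$ and $Qx'$ shows that $Q^*TQ$ is Lipschitz in norm.
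So $T\in\mathcal C$.

By \eqref{eq:symb}, there is a continuous function $\varphi$ such that $\varphi(T+T^*)$ has symbol $p_+-p_-$.
Then $f(A_t)-\varphi(T(t)+T(t)^*)$ is compact and norm continuous.
Hence $f(A_t)$ belongs to $\mathcal C$.
\end{proof}

\section{A trilinear estimate on Minkowski space}\label{sec:flat}

In this section indices are raised and lowered with $m$, and a dot denotes the Minkowski product.
For a compactly supported symmetric Lipschitz tensor $k_{\mu\nu}$ on $\R^{n+1}$ put
\begin{align*}
L_k&=\sigma^\mu\partial_\mu+\tfrac12\sigma^\mu(k_\mu^\nu\partial_\nu+\partial_\nu\circ k_\mu^\nu)\,,\\
\RR(k)_{\mu\nu}&=\partial^\alpha\partial_\mu k_{\alpha\nu}+\partial^\alpha\partial_\nu k_{\alpha\mu}-\partial^\alpha\partial_\alpha k_{\mu\nu}-\partial_\mu\partial_\nu k^\alpha_\alpha\,.
\end{align*}
Thus $L_0$ is the flat operator and $\RR$ is twice the linearized Ricci tensor.

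Write $\xi=(\xi_0,\xi')$ and let $\mathcal K=\{\xi_0/2\le|\xi'|\le2\xi_0\}$.
Let $\Sc_\pm$ be the space of spinor valued functions whose Fourier transform is smooth and compactly supported in $\pm\mathcal K\cap\{|\xi|\ge1\}$.
For $\xi,\zeta\in\mathcal K\setminus0$ put
$$
\bar\xi=\frac{\xi}{\xi_0},\qquad\bar\zeta=\frac{\zeta}{\zeta_0},\qquad s=\frac{\xi_0}{\xi_0+\zeta_0},\qquad \delta=\bar\xi-\bar\zeta,\qquad z=s\bar\xi+(1-s)\bar\zeta=\frac{\xi+\zeta}{\xi_0+\zeta_0}\,.
$$
The covector $\delta$ is purely spatial and $|\delta|\le4$.
We call a symbol \emph{admissible} if it is a finite sum of terms $P(s,\bar\xi,\bar\zeta)\kappa(\delta)$, with $P$ a matrix valued polynomial and $\kappa$ smooth.
We may always take $\kappa$ compactly supported.
For such a symbol $a$, and for $u\in\Sc_+$, $v\in\Sc_-$, define
$$
T[a](x)=(2\pi)^{-2(n+1)}\iint e^{\rmi x(\xi+\zeta)}\la a\,\hat u(\xi),\hat v(-\zeta)\ra\,d\xi\,d\zeta\,.
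$$
We have $T[1]=\la u,v\ra$.
The Fourier transform of $T[a]$ is smooth and compactly supported in $\{\xi_0>0\}$.
So $\partial_0^{-1}T[a]$ is a Schwartz function, and $\partial_\alpha\partial_0^{-1}T[a]=T[z_\alpha a]$.

Let $u=\sum_\lambda u_\lambda$ be a dyadic Littlewood-Paley decomposition on $\R^{n+1}$ and put
$$
\|u\|_*^2=\sum_\lambda\lambda^{-1}\|u_\lambda\|^2_{L^{q_n}},\qquad q_n=\frac{2n+1}{n-1}\in(2,\infty]\,.
$$
The exponent $q_n/2$ is conjugate to $p_n$.

\begin{lem}\label{lem:bilinear}
Let $a=P\kappa$ be as above. Then
\begin{align}
\|T[a]\|_{L^1}&\le C_P\|\hat\kappa\|_{L^1}\|u\|\,\|v\|\,,\label{eq:L1}\\
\|\partial_0^{-1}T[a]\|_{L^{q_n/2}}&\le C_a\|u\|_*\|v\|_*\,.\label{eq:Lq}
\end{align}
\end{lem}

\begin{proof}
Fourier inversion writes $\kappa(\delta)$ as a superposition of products $e^{\rmi y\bar\xi'}e^{-\rmi y\bar\zeta'}$, $y\in\R^n$.
The factors act as isometries on $u$ and on $v$.
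Monomials in $\bar\xi$ and $\bar\zeta$ act as bounded multipliers on $u$ and $v$.
So it suffices to prove \eqref{eq:L1} for $a=s^l$.
This function of $(\xi_0,\zeta_0)$ extends from the first quadrant to a smooth homogeneous function on $\R^2\setminus0$.
Now apply (C2) in $x^0$ and the Cauchy-Schwarz inequality in the other variables.

For \eqref{eq:Lq} consider a pair $u_\lambda,v_{\lambda'}$.
Multiply $a/(\xi_0+\zeta_0)$ by $\varphi(\xi/\lambda)\varphi(\zeta/\lambda')$, with a fixed $\varphi\in C_c^\infty(\{\xi_0>0\})$ which equals $1$ on the rescaled supports.
As a function of $(\xi/\lambda,\zeta/\lambda')$, the result is $\max(\lambda,\lambda')^{-1}$ times an element of a bounded subset of $C^\infty_c$.
Its inverse Fourier transform thus has $L^1$-norm at most $C/\max(\lambda,\lambda')$.
By H\"older's inequality the pair contributes at most
$$
C\,\frac{\sqrt{\lambda\lambda'}}{\max(\lambda,\lambda')}\cdot\lambda^{-1/2}\|u_\lambda\|_{L^{q_n}}\cdot\lambda'^{-1/2}\|v_{\lambda'}\|_{L^{q_n}}\,,
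$$
and Schur's test finishes the proof.
\end{proof}

We measure the failure of $u$ and $v$ to solve the flat equation by
$$
d(u,v)=\|\partial_0^{-1}L_0u\|\,\|v\|+\|u\|\,\|\partial_0^{-1}L_0v\|\,.
$$

\begin{prop}\label{prop:tri}
For each $\theta\in(0,1)$ there are admissible symbols $b^{\mu\nu}$ and a constant $C_\theta$ such that
$$
\Big|2\int\la L_ku,v\ra\,dx-\int\RR(k)_{\mu\nu}\,\partial_0^{-1}T[b^{\mu\nu}]\,dx\Big|\le\|\partial k\|_{L^\infty}\big(C\theta\|u\|\,\|v\|+C_\theta\,d(u,v)\big)
$$
for all $k$, all $u\in\Sc_+$ and all $v\in\Sc_-$.
The constant $C$ depends only on $n$.
\end{prop}

\begin{proof}
For a $2$-tensor $a$ of admissible symbols put $I(a)=\int k_{\mu\nu}\,\partial_0T[a^{\mu\nu}]\,dx$.
Then
\begin{equation}\label{eq:I}
|I(a)|\le\|\partial k\|_{L^\infty}\sum_{\mu,\nu}\|T[a^{\mu\nu}]\|_{L^1}\,.
\end{equation}
Call a symbol \emph{negligible} if it has the form $a'(\sigma\cdot\bar\xi)+(\sigma\cdot\bar\zeta)a''$ with $a',a''$ admissible.
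By \eqref{eq:L1}, negligible symbols satisfy $\|T[a]\|_{L^1}\le C_a\,d(u,v)$.
Scalar admissible multiples of $\sigma\cdot z$ are negligible.
So are all admissible multiples of $\bar\xi\cdot\bar\xi$ and of $\bar\zeta\cdot\bar\zeta$, because $\xi\cdot\xi=(\sigma\cdot\xi-2\xi_0)(\sigma\cdot\xi)$.

The Fourier transforms of $u$ and $v$ have disjoint supports, so $\int\la L_0u,v\ra\,dx=0$.
Integration by parts gives
\begin{equation}\label{eq:amp}
2\int\la L_ku,v\ra\,dx=I(\sigma\otimes q),\qquad q=\frac{\xi-\zeta}{\xi_0+\zeta_0}=(2s-1)z+2s(1-s)\delta\,.
\end{equation}
For a vector $y$ of scalar admissible symbols put $J(y)=(y\cdot z)z-(z\cdot z)y$.
Integrating by parts twice and using the symmetry of $k$, we find
\begin{equation}\label{eq:adj}
\int\RR(k)_{\mu\nu}\,\partial_0^{-1}T[\sigma^\mu y^\nu]\,dx=I\big(\sigma\otimes J(y)\big)+I\big((\sigma\cdot z)(z\otimes y-(y\cdot z)m^{-1})\big)\,.
\end{equation}
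The last symbol is negligible.
It remains to solve $J(y)=q$ approximately.

Write $\equiv$ for equality modulo admissible multiples of $\bar\xi\cdot\bar\xi$ and $\bar\zeta\cdot\bar\zeta$.
From $|\delta|^2\equiv-2\,\bar\xi\cdot\bar\zeta$ we get
$$
z\cdot z\equiv-s(1-s)|\delta|^2,\qquad 2\,\delta\cdot z\equiv(2s-1)|\delta|^2\,.
$$
Let $e$ be the vector $\partial_0$, so that $e\cdot z=1$, and put $w=2\delta-(2s-1)|\delta|^2e$.
Then $w\cdot z\equiv0$, and hence
$$
J(e)\equiv z+s(1-s)|\delta|^2e,\qquad J(w)\equiv s(1-s)|\delta|^2w,\qquad q\equiv(2s-1)J(e)+s(1-s)w\,.
$$
Fix $\kappa\in C_c^\infty(\R^n)$ equal to $1$ near $0$.
The symbol
$$
y=(2s-1)e+\frac{1-\kappa(\delta/\theta)}{|\delta|^2}\,w
$$
is admissible and satisfies $q\equiv J(y)+s(1-s)\kappa(\delta/\theta)w$.
The last term is a sum of fixed polynomials times the functions $\delta_l\,\kappa(\delta/\theta)$, whose Fourier transforms have $L^1$-norm $C\theta$.
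With $b^{\mu\nu}=\sigma^\mu y^\nu$, the claim follows from \eqref{eq:L1} and \eqref{eq:I}--\eqref{eq:adj}.
\end{proof}

The norm in \eqref{eq:Lq} is controlled by the following estimate, which is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:Str}
If $\|k\|_{L^\infty}$ is sufficiently small, then $\|u\|_*\le C_k(\|u\|+\|L_ku\|)$ for all $u\in\Sc_\pm$.
\end{lem}

\section{The Dirac operator with Atiyah-Patodi-Singer boundary conditions}\label{sec:APS}

Under our identifications, $D_\APS$ is the operator
$$
L:\{u\in\EE(M)\mid P_{[0,\infty)}(t_1)u(t_1)=0=P_{(-\infty,0]}(t_2)u(t_2)\}\to L^2(M)\,.
$$
Put $Q_{--}(t)=P_{(-\infty,0]}(t)Q(t):\HH_{(-\infty,0)}(t_1)\to\HH_{(-\infty,0]}(t)$.
The reduction of \cite[Sec.~3]{BS} works for all Lipschitz metrics.

\begin{lem}\label{lem:red}
$D_\APS$ is Fredholm if and only if $Q_{--}(t_2)$ is, and then the indices agree.
\end{lem}

\begin{proof}
The boundary map $u\mapsto(P_{[0,\infty)}(t_1)u(t_1),P_{(-\infty,0]}(t_2)u(t_2))$ is onto, as one sees by cutting off solutions in time.
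Hence $D_\APS$ is Fredholm of a given index if and only if the direct sum of $L$ and the boundary map is.
By Theorem~\ref{thm:Cauchy} we can use $Lu$, $P_{[0,\infty)}(t_1)u(t_1)$ and $P_{(-\infty,0)}(t_1)u(t_1)$ as coordinates on $\EE(M)$.
The direct sum is then triangular with diagonal entries $1$, $1$ and $Q_{--}(t_2)$.
\end{proof}

\begin{theorem}\label{thm:Fredholm}
If $g$ is tame, then $Q(t)^*f(A_t)Q(t)-f(A_{t_1})$ is compact for all $t$.
The operators $Q_{--}(t)$ and $D_\APS$ are Fredholm.
\end{theorem}

The proof occupies the rest of this section.

\subsection{Splitting of solutions}

Extend $N$, $Z$ and $g_t$ by even reflection at $t_1$ and $t_2$ to periodic functions of $t$.
This embeds $M$ into a closed manifold $X=S^1\times\Sigma$ with a Lipschitz metric.
Fix a sequence $x_j$ converging weakly to $0$ in $\HH$.
Continue the solutions $Q(t)x_j$ a little beyond $M$ and cut them off there with a fixed function of $t$.
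We obtain sections $U_j$ converging weakly to $0$ in $\EE(X)$, with $LU_j=0$ on $M$.

Write covectors on $X$ as $\tau\,dt+\xi$.
The two halves of the light cone are $C_\pm=\{\tau=\lambda_\pm\}\subset S^*X$.
They are disjoint and do not meet $\{\xi=0\}$.
The next lemma is a form of the localization principle for microlocal defect measures \cite{Ge}.

\begin{lem}\label{lem:loc}
Suppose that the symbol $b$ of $B\in\PS(X)$ satisfies $bp_+=0$ near $C_+$ and $bp_-=0$ near $C_-$.
Then $BU_j\to0$ in $L^2(X)$.
\end{lem}

\begin{proof}
Let $\ell=(\tau-\lambda_+)p_++(\tau-\lambda_-)p_-$ be the principal symbol of $-\rmi L$.
Then $b=c\ell$ on the unit sphere bundle with $c$ continuous: take $c=b\ell^{-1}$ off $C_+\cup C_-$ and $c=(\tau-\lambda_\mp)^{-1}bp_\mp$ near $C_\pm$.
Let $\Lambda$ have order $-1$ and principal symbol $-\rmi$ on the unit sphere bundle.
Moving the Lipschitz coefficients of $L$ to the right of the derivatives, we see that $\Lambda L\in\PS(X)$, with symbol $\ell$.
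Thus $B=B'\Lambda L$ modulo a compact operator, where $B'\in\PS(X)$ has symbol $c$.
Since $\Lambda$ is compact, the claim follows.
\end{proof}

Let $\Pi$ be a classical operator of order $0$ on $X$ whose principal symbol $\pi$ is real and scalar, equal to $1$ near $C_+$, and equal to $0$ near $C_-$.
Put
$$
U_j^+=\Pi U_j,\qquad U_j^-=(1-\Pi)U_j\,.
$$
By (C1), both sequences converge weakly to $0$ in $\EE(X)$.

\begin{lem}\label{lem:trace}
$\|U_j^\pm(t)-P^\pm(t)U_j(t)\|\to0$ uniformly for $t\in[t_1,t_2]$.
\end{lem}

\begin{proof}
It suffices to treat the upper sign.
Choose $\Pi_0$ of order $0$ with principal symbol $\pi_0$ equal to $1$ near $C_+\cup C_-$, and with microsupport disjoint from $\{\xi=0\}$.
The product of a pseudodifferential operator on $\Sigma$ with $\Pi_0$ is a pseudodifferential operator on $X$, and the principal symbols multiply \cite[Thm.~18.1.35]{Ho}.
By Lemma~\ref{lem:Riesz}, $P^+(t)$ is a uniform limit of finite sums of such operators on $\Sigma$ with smooth functions of $t$ as coefficients.
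Hence $(\Pi-P^+)\Pi_0$ lies in $\PS(X)$ and has symbol $(\pi-p_+)\pi_0$.
Lemma~\ref{lem:loc} applies to this operator and to $1-\Pi_0$.
So $(\Pi-P^+)U_j\to0$ in $L^2(X)$.

On $[t_1,t_2]$ we have
$$
\|U_j^+(t)-P^+(t)U_j(t)\|=\|Q(t)^*U_j^+(t)-Q(t)^*P^+(t)Q(t)x_j\|\,.
$$
These functions are equicontinuous by \eqref{eq:Holder} and Lemma~\ref{lem:cont}.
Since they tend to $0$ in $L^2$, they do so uniformly.
\end{proof}

\subsection{The interaction of positive and negative frequencies}

The curvature hypothesis is used only in the following statement.

\begin{prop}\label{prop:int}
If $g$ is tame, then $\la LU_j^+,\psi^2U_j^-\ra_{L^2(X)}\to0$ for every smooth real function $\psi$ with compact support in the interior of $M$.
\end{prop}

\begin{proof}
Let $\ep>0$.
We show that each interior point has a neighborhood such that
\begin{equation}\label{eq:claim}
|\la L\chi U_j^+,\chi U_j^-\ra|\le\ep\|\chi U_j^+\|\,\|\chi U_j^-\|+o(1)\qquad(j\to\infty)
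\end{equation}
for every smooth real $\chi$ supported in it.
This suffices.
Indeed, $[L,\chi]$ is a continuous endomorphism field, so Lemma~\ref{lem:loc} applies to $(1-\Pi)^*\chi[L,\chi]\Pi$.
Hence the left side of \eqref{eq:claim} equals $|\la LU_j^+,\chi^2U_j^-\ra|+o(1)$.
Write $\psi^2$ as a finite sum of such functions $\chi^2$.
The Cauchy-Schwarz inequality gives $|\la LU_j^+,\psi^2U_j^-\ra|\le\ep\|\psi U_j^+\|\|\psi U_j^-\|+o(1)$, and $\ep$ is arbitrary.

Choose oriented coordinates centered at the given point, with $g(0)=m$ and $\partial_0$ future directed.
The neighborhood will be a small ball $B_\rho$.
Below, $C$ is independent of $\theta$, $\rho$, $\chi$ and $j$, while $C_\theta$ may in addition depend on $\theta$.

\emph{Step 1: Linearization.}
Use the orthonormal frame $(e^\mu_a)=(m^{-1}g)^{-1/2}=1+\tilde k$, defined by the binomial series.
The tensor $\tilde k_{\mu\nu}$ is symmetric and Lipschitz, and
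$$
\tilde k=O(|x|),\qquad\partial g=-2\,\partial\tilde k+O(|x|)\,.
$$
The part of $\Theta$ which is linear in $\tilde k$ is $-\partial_\nu\tilde k_{a\mu}\,dx^a\wedge dx^\nu\wedge dx^\mu=0$.
Hence $W=O(|x|)$ in \eqref{eq:local}.
Moreover, \eqref{eq:Ric} shows that $\Ric+\RR(\tilde k)$ is the sum of a bounded function and first derivatives of functions of size $O(|x|)$.

Let $\psi_\rho$ be a cutoff function supported in $B_{2\rho}$, equal to $1$ on $B_\rho$, with $|\partial\psi_\rho|\le C/\rho$.
Then $k=\psi_\rho\tilde k$ satisfies $|k|\le C\rho$ and $|\partial k|\le C$.
In Definition~\ref{def:tame} we may assume $F(0)=0$.
The terms in which derivatives fall on $\psi_\rho$ are bounded and compactly supported.
Therefore, on all of $\R^{n+1}$,
\begin{equation}\label{eq:Rk}
\RR(k)=G_\rho+\partial_\alpha F_\rho^\alpha-\psi_\rho Y,\qquad G_\rho\in L^{p_n},\qquad\lim_{\rho\to0}\|F_\rho\|_{L^\infty}=0\,.
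\end{equation}
Since wavefront sets are closed, there is $c>1$ such that, for all small $\rho$, the Fourier transform of $\psi_\rho Y$ decays rapidly in the cone $|\xi'|\le c|\xi_0|$.

Let $\chi\in C_c^\infty(B_\rho)$, and let $\tilde u_j$ and $\tilde v_j$ represent $\chi U_j^+$ and $\chi U_j^-$ as in \eqref{eq:local}.
They arise by multiplication with a fixed invertible Lipschitz matrix.
So they tend weakly to $0$ and are bounded in the graph norm of $L_k$, and
\begin{equation}\label{eq:step1}
|\la L\chi U_j^+,\chi U_j^-\ra-\la L_k\tilde u_j,\tilde v_j\ra|\le C\rho\|\tilde u_j\|\,\|\tilde v_j\|\,.
\end{equation}

\emph{Step 2: Localization in frequency.}
Let $\omega(\xi)\in[0,1]$ be smooth and homogeneous of degree $0$, supported in $\mathcal K\cap\{|\xi'|\le c\xi_0\}$, and equal to $1$ near $\{|\xi'|=\xi_0\}$.
If $\rho$ is small, then $\omega(\pm\xi)=1$ near the part of $C_\pm$ over $B_\rho$.
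Lemma~\ref{lem:loc} gives $\psi_\rho(1-\Op(\omega))\tilde u_j\to0$.
Also $(1-\psi_\rho)\Op(\omega)\tilde u_j\to0$, because $(1-\psi_\rho)\Op(\omega)\chi$ is Hilbert-Schmidt.
Thus $\Op(\omega)\tilde u_j-\tilde u_j\to0$.

The Fourier transforms of the $\tilde u_j$ are smooth and tend to $0$ locally in $L^2$.
Let $\omega_j$ be the product of $\omega$ with a radial cutoff to $R_j\le|\xi|\le R_j'$, where $R_j\to\infty$ slowly and $R_j'\to\infty$ rapidly.
We can arrange that the $\omega_j$ are bounded in $S^0_{1,0}$ and that
$$
u_j:=\Op(\omega_j)\tilde u_j\in\Sc_+,\qquad\|u_j-\tilde u_j\|\to0\,.
$$
In the same way $\omega_j(-\xi)$ produces $v_j\in\Sc_-$ with $\|v_j-\tilde v_j\|\to0$.
By (C1), $L_ku_j$ and $L_kv_j$ are bounded in $L^2$.
Since $L_k$ is skew-symmetric,
\begin{equation}\label{eq:step2}
\la L_k\tilde u_j,\tilde v_j\ra-\la L_ku_j,v_j\ra=\la L_k\tilde u_j,\tilde v_j-v_j\ra-\la\tilde u_j-u_j,L_kv_j\ra\to0\,.
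\end{equation}
The sequence $L_0\tilde u_j+\partial_\nu(\sigma^\mu k_\mu^\nu\tilde u_j)$ is bounded in $L^2$.
Applying $\partial_0^{-1}\Op(\omega_j)$ to it gives $\|\partial_0^{-1}L_0u_j\|\le C\rho\|\tilde u_j\|+o(1)$.
The same holds for $v_j$, so
\begin{equation}\label{eq:defect}
d(u_j,v_j)\le C\rho\|\tilde u_j\|\,\|\tilde v_j\|+o(1)\,.
\end{equation}

\emph{Step 3: The curvature term.}
Apply Proposition~\ref{prop:tri} to $u_j,v_j$, and write $T_j$ for the corresponding functions $T$.
The Fourier transform of $\partial_0^{-1}T_j[b]$ is supported in $\{|\xi'|\le c\xi_0,\ \xi_0\ge R_j/3\}$.
We pair this function with the three terms in \eqref{eq:Rk}.

By \eqref{eq:Lq} and Lemma~\ref{lem:Str}, it is bounded in $L^{q_n/2}=(L^{p_n})^*$ as $j\to\infty$.
Schwartz functions with compactly supported Fourier transform are dense in $L^{p_n}$.
So the pairing with $G_\rho$ tends to $0$.
By \eqref{eq:L1}, the Fourier transforms of the $T_j[b]$ are uniformly bounded.
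So the pairing with $\psi_\rho Y$ tends to $0$ by the choice of $c$.
Finally,
$$
\Big|\int\partial_\alpha F_\rho^\alpha\cdot\partial_0^{-1}T_j[b]\,dx\Big|=\Big|\int F_\rho^\alpha\cdot T_j[z_\alpha b]\,dx\Big|\le C_\theta\|F_\rho\|_{L^\infty}\|\tilde u_j\|\,\|\tilde v_j\|\,.
$$
Together with \eqref{eq:step1}--\eqref{eq:defect} we obtain
$$
|\la L\chi U_j^+,\chi U_j^-\ra|\le\big(C\theta+C_\theta(\rho+\|F_\rho\|_{L^\infty})\big)\|\chi U_j^+\|\,\|\chi U_j^-\|+o(1)\,.
$$
Choosing first $\theta$ and then $\rho$ small proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Fredholm}]
On $M$ we have $LU_j^-=-LU_j^+$.
By \eqref{eq:Green},
$$
\|U_j^-(t)\|^2-\|U_j^-(t_1)\|^2=-2\,\mathrm{Re}\int_{t_1}^t\la LU_j^+,U_j^-\ra\,dt'\,.
$$
A time interval of length $\ep$ contributes at most $C\ep^{1/2}$ to the integral, uniformly in $j$.
So the integral tends to $0$ by Proposition~\ref{prop:int}.
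Lemma~\ref{lem:trace} now gives $\|P^-(t)Q(t)x_j\|^2-\|P^-(t_1)x_j\|^2\to0$.
Since $(P^-)^2-P^-$ is compact, the selfadjoint operator $K=Q(t)^*f(A_t)Q(t)-f(A_{t_1})$ satisfies $\la Kx_j,x_j\ra\to0$.
This holds for every weakly null sequence, so $K$ is compact.

It follows that $P_{(-\infty,0]}(t)Q(t)-Q(t)P_{(-\infty,0)}(t_1)$ is compact.
Hence $Q_{--}(t)^*$ inverts $Q_{--}(t)$ modulo compact operators.
Lemma~\ref{lem:red} completes the proof.
\end{proof}

\section{The geometric index formula}\label{sec:index}

\subsection{Spectral flow}

By Lemma~\ref{lem:Riesz} there are a partition $t_1=\tau_0<\dots<\tau_r=t_2$ and numbers $a_l>0$ with $\pm a_l\notin\spec(A_t)$ for $t\in[\tau_{l-1},\tau_l]$.
Following Phillips \cite{Ph},
\begin{equation}\label{eq:sf}
\SF(A_{t\in[t_1,t_2]})=\sum_{l=1}^r\big(\dim\HH_{[0,a_l]}(\tau_l)-\dim\HH_{[0,a_l]}(\tau_{l-1})\big)\,.
\end{equation}
With Lemma~\ref{lem:cont} at hand we can argue as in \cite[Sec.~4]{BS} and \cite{DR}.

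\begin{theorem}\label{thm:sf}
If $g$ is tame, then $\ind[D_\APS]=\SF(A_{t\in[t_1,t_2]})-h(A_+)$.
\end{theorem}

\begin{proof}
On $[\tau_{l-1},\tau_l]$ the projections $Q(t)^*P_{(-\infty,a_l]}(t)Q(t)$ are norm continuous by Lemma~\ref{lem:cont}.
They differ from $P_{(-\infty,0)}(t_1)$ by compact operators.
Hence the index of
$$
P_{(-\infty,a_l]}(t)Q(t):\HH_{(-\infty,0)}(t_1)\to\HH_{(-\infty,a_l]}(t)
$$
is constant on this interval.
It equals $\ind[Q_{--}(t)]+h(A_t)-\dim\HH_{[0,a_l]}(t)$.
Since $\ind[Q_{--}(t_1)]+h(A_{t_1})=0$, summation over $l$ shows that $\ind[Q_{--}(t_2)]+h(A_+)$ is the spectral flow.
\end{proof}

\subsection{Comparison with smooth metrics}

Let $g^\ep$ be smooth metrics converging uniformly to $g$ with bounded Lipschitz constants, for instance mollifications of $g$.
For small $\ep$ they are Lorentzian with spacelike slices.
Denote their Levi-Civita connections by $\nabla^\ep$ and their operators on the slices by $A_t^\ep$.
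Fix $a>0$ such that $A_\pm$ have no nonzero eigenvalues in $[-a,a]$.
Let $\eta_a$ be the $\eta$-invariant formed without the eigenvalues in $[-a,a]$.

\begin{theorem}\label{thm:formula}
Let $g$ be tame. For all sufficiently small $\ep$,
\begin{equation}\label{eq:rough}
\ind[D_\APS]=\int_M\Adach(\nabla^\ep)+\int_{\partial M}\TAdach(g^\ep)-\frac{h(A_-)+h(A_+)+\eta_a(A^\ep_-)-\eta_a(A^\ep_+)}{2}\,.
\end{equation}
If $g$ is smooth near $\partial M$, then \eqref{eq:main} holds for every smooth connection $\nabla$ which agrees with the Levi-Civita connection near $\partial M$.
If in addition the curvature tensor of $g$ is in $L^{(n+1)/2}$, it also holds for the Levi-Civita connection.
\end{theorem}

\begin{proof}
For the smooth metric $g^\ep$ it is shown in \cite[Sec.~4.1]{BS} that
$$
\SF(A^\ep_{t\in[t_1,t_2]})=\int_M\Adach(\nabla^\ep)+\int_{\partial M}\TAdach(g^\ep)+\frac{h(A_+^\ep)+\eta(A_+^\ep)}2-\frac{h(A_-^\ep)+\eta(A_-^\ep)}2\,.
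$$
By Lemma~\ref{lem:Riesz}, $f(A_t^\ep)\to f(A_t)$ uniformly in $t$.
For small $\ep$, the operator $A^\ep_\pm$ thus has exactly $h(A_\pm)$ eigenvalues in $[-a,a]$, and these tend to $0$.
Let $d_\pm$ of them be negative.
Then
$$
h(A_\pm^\ep)+\eta(A_\pm^\ep)+2d_\pm=h(A_\pm)+\eta_a(A^\ep_\pm)\,.
$$
We can use the same $\tau_l$ and $a_l$ in \eqref{eq:sf} for both families.
An interior node $\tau_l$ contributes, up to sign, the number of eigenvalues between $a_l$ and $a_{l+1}$, and this is the same for both.
Hence $\SF(A_t)=\SF(A_t^\ep)+d_+-d_-$.
Now \eqref{eq:rough} follows from Theorem~\ref{thm:sf}.

If $g$ is smooth near $\partial M$, take $g^\ep=g$ there.
Then $\eta_a(A^\ep_\pm)=\eta(A_\pm)$.
By Chern-Weil theory and Stokes' theorem, $\int_M\Adach$ has the same value for all smooth connections which agree near $\partial M$.
Finally, write the Levi-Civita connection as $\nabla^\ep+\alpha$ for a fixed $\ep$.
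The $1$-form $\alpha$ is bounded and has compact support in the interior.
If the curvature is in $L^{(n+1)/2}$, then so is $d\alpha$ in every chart.
Mollifying $\alpha$ with the help of a partition of unity, we get smooth connections which are unchanged near $\partial M$ and whose curvatures converge to that of $g$ in $L^{(n+1)/2}$.
Their $\Adach$-forms converge in $L^1$.
\end{proof}

\section{An example}\label{sec:example}

\begin{theorem}\label{thm:example}
Let $n\ge3$ be odd and $1\le p<p_n$.
On $M=[0,7]\times T^n$, with any spin structure, there is a Lipschitz metric $g\in W^{2,p}$ such that $D_\APS$ is not Fredholm.
It is a flat product near $\partial M$ and is smooth away from one lightlike segment.
\end{theorem}

\subsection{Reduction to a scalar equation}

Let $T^n=\R^n/20\Z^n$, with coordinates $(x,y)\in\R\times\R^{n-1}$.
Near the segment $\{x=t,\ y=0\}$ put $u=(t-x)/2$ and $v=(t+x)/2$.
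For a small Lipschitz function $\Phi$ supported near the segment let
\begin{equation}\label{eq:pp}
g=-dt^2+dx^2+|dy|^2+4\Phi\,dv^2=-4\,dv\,(du-\Phi\,dv)+|dy|^2\,.
\end{equation}
We use the orthonormal frame given by $e_0+e_1=\partial_v+\Phi\partial_u$, $e_0-e_1=\partial_u$ and the $\partial_{y_a}$.
The form $\Theta$ is a multiple of $dv\wedge d(du-\Phi\,dv)=0$.
So \eqref{eq:local} reads
$$
\tilde L=\tfrac{1+\sigma^1}2\big(\partial_v+\Phi\partial_u+\tfrac12\partial_u\Phi\big)+\tfrac{1-\sigma^1}2\,\partial_u+D_y,\qquad D_y=\sum_{a=1}^{n-1}\sigma^{a+1}\partial_{y_a}\,,
$$
where $\partial_u\Phi$ acts by multiplication.
Fix a constant unit spinor $\mathsf s$ with $\sigma^1\mathsf s=\mathsf s$.
Since $D_y$ anticommutes with $\sigma^1$, every scalar function $\phi$ for which $\partial_u^{-1}\phi$ is defined satisfies
\begin{equation}\label{eq:scalar}
\tilde L\big(\phi\,\mathsf s-\partial_u^{-1}D_y(\phi\,\mathsf s)\big)=(\mathcal L\phi)\,\mathsf s,\qquad\mathcal L=\partial_v+\Phi\partial_u+\tfrac12\partial_u\Phi-\partial_u^{-1}\Delta_y\,,
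\end{equation}
with $\Delta_y=\sum_a\partial_{y_a}^2$.

\subsection{A resonance}

Let $w(y)=4y_1^2+y_2^2+\dots+y_{n-1}^2$, and let $\gamma\in C_c^\infty(\R)$ be real and nonzero.
Let $\vartheta(v)$ be smooth, equal to $\pi/2$ for $v\le3$ and to $0$ for $v\ge4$.
For large parameters $\lambda$ and $\Omega$ consider the model
\begin{equation}\label{eq:model}
\Phi_{\lambda,\Omega}=-\Omega^2w(y)+2\lambda^{-1}\vartheta'(v)\cos(2n\Omega v)\,\gamma(\lambda u)\,.
\end{equation}
In the variables $U=\lambda u$ and $Y=\sqrt{\lambda\Omega}\,y$ we get
$$
\mathcal L=\partial_v-\rmi\Omega K+2\vartheta'(v)\cos(2n\Omega v)\,\mathcal G,\qquad K=-\tau^{-1}\Delta_Y+\tau w(Y),\qquad\mathcal G=\gamma\partial_U+\tfrac12\gamma'\,,
$$
where $\tau$ is the Fourier variable dual to $U$.
We work in the subspace of $L^2(dU\,dY)$ of functions which are even in each $Y_a$.
For fixed $\tau\neq0$ the operator $K$ is plus or minus a harmonic oscillator.
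Its eigenvalues on even functions are $\mathrm{sign}(\tau)(n+4l)$, $l\in\N_0$.
So our space is the orthogonal sum of the eigenspaces $\mathcal V_E$ of $K$, with $E\in\pm(n+4\N_0)$.

Let $\mathcal V_E^0\subset\mathcal V_E$ be spanned by the products of a Hermite eigenfunction with a function of $\tau$ in $C_c^\infty(\R\setminus0)$.
It is dense in $\mathcal V_E$, consists of Schwartz functions, and is preserved by $\partial_U^{-1}$.
The next lemma is an instance of the Rabi oscillation of a driven quantum system.

\begin{lem}\label{lem:Rabi}
After multiplying $\gamma$ by a suitable constant, the following holds.
For each $\ep>0$ there are unit vectors $f_\pm\in\mathcal V^0_{\pm n}$ and, for all large $\Omega$, smooth functions $\phi(v)$ such that
$$
\phi(v)=e^{-\rmi n\Omega v}f_-\ \ (v\le3),\qquad\phi(v)=e^{\rmi n\Omega v}f_+\ \ (v\ge4),\qquad\sup_v\|\mathcal L\phi(v)\|\le\ep\,.
$$
The values $\phi(v)$ lie in a bounded subset, independent of $\Omega$, of a finite dimensional subspace of $\sum_E\mathcal V_E^0$.
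\end{lem}

\begin{proof}
Let $G_\tau>0$ be the normalized Gaussian ground state.
It identifies $\mathcal V_{\pm n}$ with $L^2(\pm\tau>0)$.
The component $B:\mathcal V_{-n}\to\mathcal V_n$ of $\mathcal G$ has the integral kernel
$$
\frac{\rmi}{4\pi}(\tau+\tau')\,\hat\gamma(\tau-\tau')\,\la G_{\tau'},G_\tau\ra,\qquad\tau>0>\tau'\,.
$$
Since $|\tau+\tau'|\le\tau-\tau'$, it is Hilbert-Schmidt.
It is nonzero because $\hat\gamma$ is analytic.
Normalize $\gamma$ so that $\|B\|=1$.
As $\mathcal G$ is skew-symmetric, its component $\mathcal V_n\to\mathcal V_{-n}$ is $-B^*$.

Given $\ep'>0$, approximate a pair of singular vectors to obtain unit vectors $f_\pm\in\mathcal V^0_{\pm n}$ with $\|Bf_--f_+\|<\ep'$ and $\|B^*f_+-f_-\|<\ep'$.
Then there are finitely many $f_{\pm,E}\in\mathcal V_E^0$ with
$$
\Big\|\mathcal Gf_\pm\pm f_\mp-\sum_{E\ne\mp n}f_{\pm,E}\Big\|<2\ep'\,.
$$
Put $c_+=\cos\vartheta$, $c_-=\sin\vartheta$ and $\phi_0=\sum_\pm c_\pm e^{\pm\rmi n\Omega v}f_\pm$.
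We compute
$$
\mathcal L\phi_0=\sum_\pm c_\pm'e^{\pm\rmi n\Omega v}f_\pm+\vartheta'\sum_\pm c_\pm\big(e^{\mp\rmi n\Omega v}+e^{\pm3\rmi n\Omega v}\big)\mathcal Gf_\pm\,.
$$
Insert the approximation of $\mathcal Gf_\pm$.
Since $c_\pm'=\mp\vartheta'c_\mp$, the terms $e^{\pm\rmi n\Omega v}f_\pm$ cancel.
Since $n$ is odd, $\pm3n$ is not an eigenvalue of $K$.
Up to an error of norm at most $8\ep'\sup|\vartheta'|$, we are therefore left with a finite sum of terms
$$
c(v)e^{\rmi l\Omega v}f_E,\qquad f_E\in\mathcal V_E^0,\qquad l\ne E\,,
$$
where $c$ is smooth, independent of $\Omega$ and supported in $[3,4]$.
For each such term subtract $(\rmi\Omega(l-E))^{-1}c(v)e^{\rmi l\Omega v}f_E$ from $\phi_0$.
This removes the term and creates an error $O(\Omega^{-1})$.
Choose first $\ep'$ small and then $\Omega$ large.
\end{proof}

\subsection{Construction of the metric}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
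We have $p_n=1+\frac23(n-1)$.
Choose $b\in(\frac12,\frac23)$ with $p<1+b(n-1)$, and then $a$ with $2b-1<a<b/2$.
Put $\Omega=\lambda^a$ and $r=\lambda^{-b}$.
Since $p<n$, each of the quantities
\begin{equation}\label{eq:scales}
\Omega^2r,\qquad\Omega^{2p}r^n,\qquad\lambda^{p-1}r^{n-1},\qquad(r\sqrt{\lambda\Omega})^{-1},\qquad\Omega/\lambda
\end{equation}
is a negative power of $\lambda$.

Let $\chi\in C_c^\infty(\R^n)$ be supported in the unit ball and equal to $1$ on the ball of radius $\frac12$.
Let $\chi_0\in C_c^\infty((\frac12,\frac{13}2))$ be equal to $1$ on $[1,6]$.
Put $y^{(j)}=(2^{-j},0,\dots,0)$ for $j\ge1$.
For a rapidly increasing sequence $\lambda_j$, with corresponding $\Omega_j$ and $r_j\le2^{-j-2}$, define $g$ by \eqref{eq:pp} with
$$
\Phi=\chi_0(v)\sum_j\chi\Big(\frac{u}{r_j},\frac{y-y^{(j)}}{r_j}\Big)\,\Phi_{\lambda_j,\Omega_j}(v,u,y-y^{(j)})\,.
$$
The summands are smooth and have disjoint supports.
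After the cutoff, the first term of \eqref{eq:model} has first derivatives $O(\Omega^2r)$ and second derivatives $O(\Omega^2)$, on a set of volume $O(r^n)$.
The second term has first derivatives $O(1)$ and second derivatives $O(\lambda)$, on a set of volume $O(\lambda^{-1}r^{n-1})$.
By \eqref{eq:scales}, $\Phi$ is Lipschitz, uniformly small and in $W^{2,p}$ if the $\lambda_j$ are large enough.
For $t\le2$ and for $t\ge5$ only the first terms are present, so $g$ is $C^1$ there.

Let $\phi_j$ be given by Lemma~\ref{lem:Rabi} with $\ep=1/j$.
The vectors $f_\pm$ and the finite dimensional space are fixed before $\lambda_j$ is chosen.
Regard $\phi_j$ as a function of $(v,u,y)$ through $U=\lambda_ju$ and $Y=\sqrt{\lambda_j\Omega_j}\,(y-y^{(j)})$, with the constant factor which makes this substitution unitary.
For $2\le t\le5$ put
$$
\Psi_j=\chi\Big(\frac{2u}{r_j},\frac{2(y-y^{(j)})}{r_j}\Big)\big(\phi_j\mathsf s-\partial_u^{-1}D_y(\phi_j\mathsf s)\big)\,.
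$$
On the support of $\Psi_j$ the function $\Phi$ agrees with the model.
The cutoff differs from $1$ only where $|(U,Y)|\ge\frac14r_j\sqrt{\lambda_j\Omega_j}$.
For fixed $j$ it therefore causes errors smaller than any power of $\lambda_j$, and the second summand in $\Psi_j$ has norm $O(\sqrt{\Omega_j/\lambda_j})$.
On a slice we have $v=t-U/\lambda_j$, so the phases $e^{\pm\rmi n\Omega_jv}$ are constant up to an error $O(\Omega_j/\lambda_j)$ in $L^2$.
Taking the $\lambda_j$ large enough, we conclude from \eqref{eq:scalar} that $\|\tilde L\Psi_j\|_{L^2([2,5]\times T^n)}\to0$.
Moreover, up to constant phases and errors $o(1)$, the sections $\Psi_j(2)$ and $\Psi_j(5)$ are the rescaled functions $f_-\mathsf s$ and $f_+\mathsf s$.
In particular their norms are bounded above and away from $0$.

The frequency of these functions in $x$ is $-\lambda_j\tau/2$, while their frequency in $y$ is of order $\sqrt{\lambda_j\Omega_j}\ll\lambda_j$.
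So, again for $\lambda_j$ large enough, the supports of $\Psi_j(2)$ shrink to a point of the segment and their Fourier transforms concentrate at infinity in the direction $dx$.
For such a sequence, an element of $\PS(T^n)$ acts up to $o(1)$ by the value of its symbol at that point and direction.
There $\Phi=0$, and the symbol of $A_2$ is $-\sigma^1$, which is $-1$ on $\mathsf s$.
At $t=5$ the direction is $-dx$ and the sign is reversed.
Passing to the global trivialization, we have
$$
P^+(2)\Psi_j(2)\to0,\qquad P^-(5)\Psi_j(5)\to0\,.
$$

Let $x_j=Q(2)^*\Psi_j(2)$.
This sequence tends weakly to $0$ and its norms are bounded away from $0$.
By \eqref{eq:Holder}, $Q(5)x_j-\Psi_j(5)\to0$.
Theorem~\ref{thm:Fredholm} applies on $[0,2]$ and on $[5,7]$, where $g$ is $C^1$.
It gives
$$
P_{[0,\infty)}(0)x_j\to0,\qquad P_{(-\infty,0]}(7)Q(7)x_j\to0\,.
$$
Thus $x_j'=P_{(-\infty,0)}(0)x_j$ tends to $0$ weakly but not in norm, while $Q_{--}(7)x_j'\to0$.
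Hence $Q_{--}(7)$ is not Fredholm, and by Lemma~\ref{lem:red} neither is $D_\APS$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The positive results extend to spin$^c$-structures and to twists by Hermitian bundles, with smooth metric connections, as in \cite[Sec.~7]{BS}.
Such a connection adds a continuous endomorphism field to \eqref{eq:local}.
Its contribution to \eqref{eq:claim} tends to $0$ by Lemma~\ref{lem:loc}, just like that of $[L,\chi]$.

Theorem~\ref{thm:example} shows that $p_n$ cannot be lowered, even if the hypothesis is imposed on all second derivatives of $g$.
For $n=1$ the exponent is already $p_1=1$.
We do not claim that tameness is necessary for the Fredholm property of an individual metric.
We have also not defined an $\eta$-invariant for Lipschitz boundary metrics.
For those, the index is given by Theorem~\ref{thm:sf} and by \eqref{eq:rough}.

\appendix
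\section{A Strichartz estimate for Dirac operators with Lipschitz coefficients}\label{app}

We use the following special case of \cite[Thm.~1.1]{Ta3}.

\begin{theorem}[Tataru]\label{thm:Tataru}
Let $n\ge2$, let $r=\frac{2(n+1)}{n-1}$, and let $I$ be an interval of length $1$.
Let $P=\partial_\mu g^{\mu\nu}\partial_\nu$ on $I\times\R^n$, where $g$ is uniformly close to $m$ and $\|\partial^2g\|_{L^1L^\infty}\le\Lambda^2$ with $\Lambda\ge1$.
Then
$$
\big\||\partial_{x'}|^{1/2}w\big\|_{L^r(I\times\R^n)}\le C\Lambda^{1/r}\big(\|\partial w\|_{L^\infty(I;L^2)}+\Lambda^{-1}\|Pw\|_{L^1(I;L^2)}\big)\,,
$$
with $C$ independent of $\Lambda$.
\end{theorem}

The passage to Lipschitz coefficients by smoothing follows \cite{Ta2}.

\begin{proof}[Proof of Lemma~\ref{lem:Str}]
Write $L_k=a^\mu\partial_\mu+\frac12(\partial_\mu a^\mu)$, where $a^\mu=\sigma^be_b^\mu$ and $e=1+k$.
Put $E(w)=\|w\|+\|L_kw\|$.
Constants may depend on $k$.
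By (C1), $E(\Op(\omega)w)\le CE(w)$ for multipliers $\omega$ in a bounded subset of $S^0_{1,0}$.
Applying this to $\sum_\lambda\pm u_\lambda$ and averaging over the signs gives $\sum_\lambda E(u_\lambda)^2\le CE(u)^2$.
It therefore suffices to show, for $w=u_\lambda$, that
\begin{equation}\label{eq:dyadic}
\|w\|_{L^{q_n}}\le C\lambda^{1/2}E(w)\,.
\end{equation}

Let $I_l=[l,l+1]$.
The matrix $a^0$ is positive definite and $\partial_\mu\la a^\mu w,w\ra=2\,\mathrm{Re}\la L_kw,w\ra$.
Hence
\begin{equation}\label{eq:energy}
\sum_{l\in\Z}\|w\|^2_{L^\infty(I_l;L^2)}\le CE(w)^2,\qquad\sum_{l\in\Z}\|\partial w\|^2_{L^\infty(I_l;L^2)}\le C\lambda^2E(w)^2\,.
\end{equation}
The second inequality follows from the first, since $\lambda^{-1}\partial_\mu w=\Op(\omega)w$ with $\omega$ as above.
For $n=1$, \eqref{eq:dyadic} now follows from Bernstein's inequality.

Let $n\ge3$.
Mollify $e$ at scale $\lambda^{-2/3}$, using a kernel with compactly supported Fourier transform.
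Denote the result by $\tilde e$, and put $\tilde a^\mu=\sigma^b\tilde e_b^\mu$ and $\tilde g^{\mu\nu}=m^{bc}\tilde e_b^\mu\tilde e_c^\nu$.
Then
$$
|e-\tilde e|\le C\lambda^{-2/3},\qquad|\partial\tilde e|\le C,\qquad|\partial^2\tilde g|\le C\lambda^{2/3}\,.
$$
The function $\tilde a^\mu\partial_\mu w$ has frequencies $O(\lambda)$ and norm at most $C\lambda^{1/3}E(w)$.
Apply to it the operator $(-\tilde e_0^\nu+\sum_{b\ge1}\sigma^b\tilde e_b^\nu)\partial_\nu$.
By the Clifford relations the result is $Pw=\partial_\mu(\tilde g^{\mu\nu}\partial_\nu w)$, up to first derivatives of $w$ with bounded coefficients.
So $\|Pw\|\le C\lambda^{4/3}E(w)$.

Use Theorem~\ref{thm:Tataru} on each $I_l$ with $\Lambda=C\lambda^{1/3}$, and sum over $l$ using \eqref{eq:energy} and $r\ge2$.
Since $|\xi'|$ is comparable to $\lambda$ on the support of $\hat w$, this gives
$$
\|w\|_{L^r}\le C\lambda^{\frac12+\frac1{3r}}E(w)=C\lambda^{\frac{2n+1}{3(n+1)}}E(w)\,.
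$$
With $\alpha=\frac{3(n+1)}{2(2n+1)}\in(0,1)$ we have $\frac1{q_n}=\frac\alpha r+\frac{1-\alpha}2$.
H\"older's inequality and $\|w\|\le E(w)$ yield \eqref{eq:dyadic}.
\end{proof}

\end{document}
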